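# Aperiodic subset sums in abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite subset of an abelian group, $\Sigma(A)$ its set of subset sums, and $H$ the stabilizer of $\Sigma(A)$. Assuming that $k=|A\setminus H|$ exceeds an absolute constant, we give sharp answers to two questions.

(1) How small can $\Sigma(A)$ be?

(2) What is the structure of $A$ when $\Sigma(A)$ is nearly that small?

In particular, $|\Sigma(A)|\ge |H|+k(k+2|H|)/4$. This is the sharp form of the quadratic bound of DeVos, Goddyn, Mohar and Šámal.

## 1. Introduction

Let $G$ be an abelian group and $A$ a finite set or sequence of elements of $G$. Write
$$\Sigma(A)=\Big\{\sum_{a\in B}a : B\subset A\Big\},$$
with the empty sum included. The *stabilizer* of a finite nonempty set $B$ is the subgroup $\{x:B+x=B\}$, and $B$ is *aperiodic* if this subgroup is trivial.

A subgroup has no more subset sums than elements, so a lower bound for $|\Sigma(A)|$ has to take the stabilizer into account. Let $H$ be the stabilizer of $\Sigma(A)$.

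**Question 1.1.** Given $|H|$ and $|A\setminus H|$, how small can $\Sigma(A)$ be?

**Question 1.2.** Which sets come close to the minimum?

We write $[u,v]$ for an interval of integers, $rX$ for the $r$-fold sumset of $X$, and $[u,v]g$ for $\{jg:u\le j\le v\}$. Asymptotic notation refers to $k\to\infty$, and implied constants never depend on the group. For positive integers $k,M$, put
$$F(k,M)=1+\sum_{i=1}^k\lceil i/M\rceil\ \ge\ 1+\frac{k(k+M)}{2M}.$$

### A sharp bound on the number of subset sums

In groups of prime order, Question 1.1 goes back to Erdős and Heilbronn [7] and Olson [15]. Exact bounds in that case were found by algebraic methods, by Dias da Silva and Hamidoune [6] and Balandraud [1]. For arbitrary abelian groups, DeVos, Goddyn, Mohar and Šámal [5] proved the following.

**Theorem 1.3.** *If $A$ is a finite subset of an abelian group and $H$ is the stabilizer of $\Sigma(A)$, then $|\Sigma(A)|\ge |H|+|A\setminus H|^2/64$.*

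They suggested that $1/64$ can be replaced by $1/4$, up to an error linear in $|A|$. The best results we know in this direction are due to Griffiths [9] and to Balandraud, Girard, Griffiths and Hamidoune [2], respectively.

**Theorem 1.4.** *Let $A$ be a set of $k$ nonzero elements of a finite abelian group $G$, with $\Sigma(A)$ aperiodic.*

- *One has $|\Sigma(A)|\ge(1/4-o(1))k^2$.*
- *If $A=-A$ and $|G|$ is odd, then $|\Sigma(A)|\ge k(k+2)/4-1$.*

The paper [2] also reaches the exact bound for most symmetric sets and treats groups of even order. Our first result gives the exact minimum with no assumption on symmetry, on the group, or on the stabilizer.

**Theorem 1.5.** *There is an absolute constant $k_0$ with the following property. Let $A$ be a finite subset of an abelian group, let $H$ be the stabilizer of $\Sigma(A)$, and suppose that $k=|A\setminus H|\ge k_0$. Then*
$$|\Sigma(A)|\ \ge\ |H|\,F(k,2|H|)\ \ge\ |H|+\frac{k(k+2|H|)}4 .$$
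*The first inequality is an equality if and only if, for some $g$, the elements of $A\setminus H$ can be listed as $a_1,\dots,a_k$ with $a_i\in\pm\lceil i/(2|H|)\rceil g+H$.*

Equality occurs for every $k$ and $H$. In $H\times\mathbb Z$, take $H\times\{0\}$ together with $k$ further elements whose second coordinates are as close to zero as possible. When $H$ is trivial the bound is $\lfloor (k+1)^2/4\rfloor+1$, attained by the first $k$ elements of $g,-g,2g,-2g,\dots$.

It follows that $|\Sigma(A)|\ge |H|+|A\setminus H|^2/4-O(1)$ for every $A$, which confirms the suggestion in [5]. We do not compute $k_0$, and we do not prove the exact bound for $k<k_0$. For $k\le2|H|$ that bound is a case of Kneser's theorem, so only finitely many pairs $(k,|H|)$ remain.

We deduce Theorem 1.5 from a result on sequences. Call a sequence $S$ *$M$-admissible* if its terms are nonzero, each set $\{x,-x\}$ contains at most $M$ of its terms, and $\Sigma(S)$ is aperiodic.

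**Theorem 1.6.** *There is an absolute constant $k_0$ such that the following holds for every $M$-admissible sequence $S$ with $k\ge k_0$ terms.*

- *If $M\ge2$, then $|\Sigma(S)|\ge F(k,M)$. Equality holds if and only if, for some $g$, the terms are $\pm\lceil i/M\rceil g$ for $1\le i\le k$.*
- *If $M=1$, then $|\Sigma(S)|\ge F(k,1)-O(1)$.*

In $\mathbb Z_p$ these bounds follow from [1] and the Cauchy–Davenport theorem. In general the error term for $M=1$ cannot be dropped. The subset $\{(1,0)\}\cup(\mathbb Z_3\times[1,m])$ of $\mathbb Z_3\times\mathbb Z$ is $1$-admissible, has $k=3m+1$ elements, and has at most $F(k,1)-1$ subset sums.

Liu [13] recently solved a related problem of Eggleton and Erdős for large $k$, in which aperiodicity is replaced by the absence of zero sums. Neither of the two hypotheses implies the other.

### The structure of sequences with few subset sums

For positive reals, Question 1.2 is studied by Carpenter, Defant and Kravitz [3]. Our model is the following theorem of Nguyen, Szemerédi and Vu [14], in which $\|x\|$ is the distance from $x$ to $0$.

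**Theorem 1.7.** *If $p$ is prime, $A\subset\mathbb Z_p$, $|A|\ge1.99\sqrt p$ and $\Sigma(A)\ne\mathbb Z_p$, then $\sum_{a\in A}\|ba\|\le p+O(\sqrt p)$ for some $b\neq0$.*

The next result contains this statement. It holds in every abelian group, and it applies even when $\Sigma(S)$ is a small part of the group.

**Theorem 1.8.** *Fix $0<\epsilon\le1$, let $k$ be sufficiently large in terms of $\epsilon$, and let $1\le M\le k$. Suppose that $S=(a_1,\dots,a_k)$ is $M$-admissible and $|\Sigma(S)|\le(2-\epsilon)F(k,M)$. Then there are a finite subgroup $K$, an element $g$ and integers $t_i$ such that $a_i\in K+t_ig$ for all $i$, and*
$$|\Sigma(S)|=|K|\sum_{i=1}^k|t_i|+O_\epsilon(k/M).$$

The factor $2$ is best possible: take an extremal sequence in $\mathbb Z\times\{0\}$ and append the term $(0,1)$. The order of the error term is also best possible, as one sees by taking $M$ copies of each integer in $[m+1,5m]$.

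### Complete sets

A subset $A$ of a finite group $G$ is *complete* if $\Sigma(A)=G$. By [6], any $\lfloor\sqrt{4p-7}\rfloor$ distinct nonzero residues modulo an odd prime $p$ form a complete set. For units modulo a composite number, see Hamidoune, Lladó and Serra [10]. The threshold for primes turns out to be valid in all large groups.

**Theorem 1.9.** *Let $G$ be an abelian group of sufficiently large order $n$, and let $A\subset G$ be incomplete. Then fewer than $\lfloor\sqrt{4n-7}\rfloor$ elements of $A$ lie outside the stabilizer of $\Sigma(A)$, which is a proper subgroup. This bound is sharp in every cyclic group of large order.*

Our method comes from [14]. There, a rough structure theorem is made exact by means of a *core*, a large family of disjoint pairs with a common sum. The core, together with a few more terms, produces a long interval of subset sums, and that interval absorbs the remaining terms one at a time.

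In [14] the core is supplied by a set that nearly fills an interval. Here we extract it from a sequence of any positive density in a progression of cosets. We then show that a nontrivial subgroup in this progression costs more subset sums than it saves.

## 2. Main lemmas

We use two results without proof: Theorem 1.3 and Kneser's theorem [11].

**Theorem 2.1 (Kneser).** *Let $B_1,\dots,B_r$ be finite nonempty subsets of an abelian group, and let $H$ be the stabilizer of their sum. Then*
$$|B_1+\dots+B_r|\ge\sum_i|B_i+H|-(r-1)|H|.$$

Subsequences of an $M$-admissible sequence are $M$-admissible. Changing the sign of a term only translates $\Sigma(S)$, so we change signs freely.

From now on $1\le M\le k$, $L=k/M$ and $F=F(k,M)$. Then
$$kL/2\le F\le3kL.$$
No implied constant depends on $M$.

**Lemma 2.2.** *If $T$ is $M$-admissible and has $j$ terms, then $|\Sigma(T)|\ge1+j^2/(64M)$. If $T$ also lies in a subgroup of order $h\ge2$, then $j\le\min(h-2,\,8\sqrt{Mh})$.*

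*Proof.* Split $T$ into $M$ sets $A_1,\dots,A_M$, some possibly empty. Theorems 2.1 and 1.3 give
$$|\Sigma(T)|-1\ge\sum_i\frac{|A_i|^2}{64}\ge \frac{j^2}{64M}.$$
Theorem 2.1 also gives $|\Sigma(T)|\ge j+1$. Finally, an aperiodic subset of a group of order $h\ge2$ has at most $h-1$ elements. ∎

The next lemma is well known.

**Lemma 2.3.** *If $Z$ is finite, $0\in Z$ and $rZ\ne\langle Z\rangle$, then $|rZ|\ge r|Z|/2$.*

*Proof.* Let $H$ be the stabilizer of $rZ$. If $Z\subset H$, then $rZ=H=\langle Z\rangle$, which is excluded. So $|Z+H|\ge2|H|$, and Theorem 2.1 gives $|rZ|\ge r(|Z+H|-|H|)\ge r|Z|/2$. ∎

Results like the following one are known in all ranks; see Tao and Vu [16]. We give a direct proof. It combines Freiman's rectification, as used by Green and Ruzsa [8], with a counting argument of Lev and Smeliansky [12].

**Lemma 2.4.** *For each $C\ge1$ there is $l_0$ with the following property. Let $X=-X$ be a finite set containing $0$. Suppose that $l\ge l_0$, $lX\ne\langle X\rangle$ and $|lX|\le Cl|X|$. Then $X\subset K+[-N,N]g$ for some finite subgroup $K$, element $g$ and integer $N\ge1$ with $N|K|\le8C|X|$.*

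*Proof.* Put $\Gamma=\langle X\rangle$. Lemma 2.3, applied to $X$ and to $jX$, gives
$$j|X|/2\le|jX|\le4Cj|X|\qquad(1\le j\le l).\tag{1}$$
Fix an integer $r>48C$. We first construct a group $\Gamma'$, generated by a symmetric set $X'\ni0$, with two homomorphisms:

- a homomorphism $\Gamma'\to\Gamma$ that maps $X'$ onto $X$ and is injective on $2rX'$;
- a nonzero homomorphism $\pi:\Gamma'\to\mathbb R$.

If $\Gamma$ is infinite, we can take $\Gamma'=\Gamma$, since $\Gamma$ is finitely generated.

Suppose that $\Gamma$ is finite. Take $J$ large in terms of $C$ and $r$, and take $l_0\ge512C^2J$. By (1), some $j$ with $J\le j<2J$ satisfies $|(j+1)X|-|jX|\le8C|X|$. For $Y=jX$ and $x\in X$, (1) now gives
$$|(Y+x)\setminus Y|\le\frac{16C}{J}|Y|,\qquad|Y+Y|\le16C|Y|,\qquad|Y|\le\frac{|\Gamma|}{32C}.$$
For a character $\chi$, put $\widehat Y(\chi)=\sum_{y\in Y}\chi(y)$. By Cauchy–Schwarz,
$$\sum_\chi|\widehat Y(\chi)|^4\ge\frac{|\Gamma||Y|^4}{|Y+Y|}\ge\frac{|\Gamma||Y|^3}{16C}.$$
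The trivial character contributes at most half of the last quantity, and $\sum_\chi|\widehat Y(\chi)|^2=|\Gamma||Y|$. So some nontrivial $\chi$ has $|\widehat Y(\chi)|^2\ge|Y|^2/(32C)$. For $x\in X$ we have
$$|\chi(x)-1|\,|\widehat Y(\chi)|\le2|(Y+x)\setminus Y|,$$
and hence $|\chi(x)-1|\le(32C)^{3/2}/J$. Since $J$ is large, we can write $\chi(x)=e^{2\pi i\theta(x)}$ with $|\theta(x)|<1/(4r)$.

Let $X'=\{(x,\theta(x)):x\in X\}$, let $\Gamma'\le\Gamma\times\mathbb R$ be the group it generates, and use the two coordinate maps. An element $(y,\theta)$ of $2rX'$ has $\chi(y)=e^{2\pi i\theta}$ and $|\theta|<1/2$, so it is determined by $y$. This finishes the construction.

Choose $z\in X'$ with $\pi(z)$ maximal, so that $\pi(z)>0$. Let $\bar X$ be the image of $X'$ in $Q=\Gamma'/\langle z\rangle$. A coset of $\langle z\rangle$ contains at most three elements of $X'$, so $|\bar X|\ge|X|/3$.

In each coset that meets $iX'$, take the element of $iX'$ with the largest value of $\pi$ and add $z$ to it. This shows that $|(i+1)X'|\ge|iX'|+|i\bar X|$. Summing over $r\le i<2r$, we get
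$$r|r\bar X|\le|2rX'|=|2rX|\le8Cr|X|.$$
If $r\bar X\ne Q$, then Lemma 2.3 gives $|r\bar X|\ge r|X|/6>8C|X|$, a contradiction. Thus $|Q|\le8C|X|$.

It follows that $\Gamma'=K'\oplus\mathbb Zg'$ with $K'$ finite and $\pi(g')>0$. If $z\in K'+Ng'$, then $N\geq1$, $|Q|=N|K'|$ and $X'\subset K'+[-N,N]g'$. Take $K$ and $g$ to be the images of $K'$ and $g'$ in $\Gamma$. ∎

We can now prove the rough structure theorem. The greedy procedure in its proof goes back to [7] and [15].

**Lemma 2.5.** *Fix $0<\eta\le1/10$. Let $S$ be $M$-admissible with $k$ terms, where $k$ is large, and suppose that $|\Sigma(S)|\le6kL$. Then all but at most $\eta k$ terms lie in a set $K+[-N,N]g$, where $K$ is a finite subgroup, $N\ge1$ and $N|K|=O_\eta(L)$.*

*Proof.* We distribute $\lfloor\eta k\rfloor$ terms into blocks, one term per move, starting with an empty block. A move adds to the current block an unused term that increases its number of subset sums the most. When this number reaches $kL/512$, we close the block and open a new one.

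A move at most doubles the number of sums, so each block has fewer than $kL/256$ sums. By Theorem 2.1, only $O(1)$ blocks are closed. Hence some block receives at least $2\delta k$ terms, where $\delta>0$ depends only on $\eta$.

At least $\delta k-1$ moves are made in this block when it already has at least $\delta k$ terms. One of them creates at most $L/\delta$ new sums. Let $B$ be the set of subset sums of the block just before that move. By Lemma 2.2,
$$\delta^2kL/64\le|B|<kL/512.$$

The function $\lambda(x)=|(B+x)\setminus B|$ is even and subadditive. Let $X$ consist of $0$, the terms that were never used, and their negatives. The greedy rule gives $\lambda\le L/\delta$ on $X$. Put $l=\lfloor\delta^3k/128\rfloor$. Then $\lambda\le|B|/2$ on $lX$. Since $\sum_y|B\cap(B+y)|=|B|^2$, we obtain
$$|lX|\le2|B|<kL/256.$$

At least $k/2$ terms were never used. Therefore $|X|\ge L/2$, and Lemma 2.2 gives $|\langle X\rangle|>kL/256$. Thus $lX\ne\langle X\rangle$ and $|lX|=O_\eta(l|X|)$. Lemma 2.3 also gives $|X|\le2|lX|/l=O_\eta(L)$. Now apply Lemma 2.4. ∎

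## 3. Proof of Theorem 1.8

Put $\eta=\epsilon/20$. Implied constants in this section may depend on $\epsilon$.

Suppose we are given a finite subgroup $K$ of order $h$ and an element $g$. A *height function* on a subsequence $T$ assigns to each term $a$ an integer $t(a)\ge0$ with $a\in K+t(a)g$. The *lift* of $a$ is
$$(a-t(a)g,\ t(a))\in K\times\mathbb Z.$$
The homomorphism $(x,j)\mapsto x+jg$ sends each lift to its term. We call $j$ the height of $(x,j)$.

At most $M$ terms share a lift, so at most $hM$ terms share a height. If $h=O(L)$, then Lemma 2.2 shows that only $O(\sqrt k)$ terms have height zero.

Write $t(T)$ for the sum of the heights. We say that $T$ is *$D$-full* if
$$K+[D,\ t(T)-D]g\subset\Sigma(T).$$

The first lemma follows the core argument of [14]. Combining a progression with representatives of all residues is also a main tool in [4].

**Lemma 3.1.** *After sign changes, there are $K$, $g$, an integer $D\ge1$ with $|K|D=O(L)$, and a subsequence $T$ with a height function, such that $T$ is $D$-full and has at least $(1-2\eta)k$ terms.*

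*Proof.* Lemma 2.5 gives $K,g,N$ with $hN=O(L)$ and, after sign changes, a subsequence $S_1$ of at least $(1-\eta)k$ terms with heights in $[0,N]$. We identify these terms with their lifts. Let $R$ consist of the $\lfloor k/4\rfloor$ terms of smallest positive height. Then $t(R)\le t(S_1)/2$.

**The core.** For $x\in K\times[2,2N]$, let $p(x)$ be the number of unordered pairs of terms of $R$ with sum $x$. We have $\sum_xp(x)\ge k^2/40$ and $p(x)\le kM$. Set
$$P=\{x:\ p(x)\ge k^2/(160hN)\}.$$
The elements outside $P$ account for at most $k^2/80$ pairs, so $|P|\ge L/80$.

If $x\in P$, then $p(x)\gg kM$, while each term lies in at most $M$ pairs with sum $x$. Hence every $x\in P$ is the common sum of $\gg k$ disjoint pairs of terms of $R$.

Choose $w\in P$ with the largest height, say $W$. The disjoint pairs with sum $w$ form the core. Since $hW\ge|P|\gg hN$, we have $N\ll W\le2N$.

**Residues modulo $w$.** The group $Q=(K\times\mathbb Z)/\langle w\rangle$ has order $hW=O(L)$. The set $P$ maps injectively into $Q$, and its image $\bar P$ contains $0$. So $Q_0=\langle\bar P\rangle$ has index $q=O(1)$, and Lemma 2.3 gives $r\bar P=Q_0$ for some $r=O(1)$.

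Let $Q_1\supset Q_0$ be a minimal subgroup of $Q$ such that fewer than $[Q:Q_1]$ terms of $S_1$ map outside $Q_1$. Such a subgroup exists, because $Q$ has this property. Let $T$ consist of the terms of $S_1$ that map into $Q_1$. It omits fewer than $q$ terms of $S_1$, so it has at least $(1-2\eta)k$ terms.

We claim that the subset sums of $T$ cover $Q_1/Q_0$. Otherwise the stabilizer $Q_2/Q_0$ of their image is a proper subgroup of $Q_1/Q_0$. By Theorem 2.1, fewer than $[Q_1:Q_2]$ terms of $T$ map outside $Q_2$. The number of terms of $S_1$ that map outside $Q_2$ is then at most
$$([Q:Q_1]-1)+([Q_1:Q_2]-1)<[Q:Q_2],$$
which contradicts the minimality of $Q_1$.

Fix a shortest representation of each element of $Q_1/Q_0$ as a subset sum of $T$. Each has fewer than $q$ terms, since any $q$ terms contain a nonempty subsequence with sum zero in $Q_1/Q_0$. Let $R'$ consist of $R\cap T$ and the terms in these representations. Then
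$$t(R')\le t(T)/2+O(N).\tag{2}$$

**A long interval.** Let $\Gamma_1\le K\times\mathbb Z$ be the preimage of $Q_1$, and let $y\in\Gamma_1$. Take the fixed representation of the class of $y$ in $Q_1/Q_0$, and correct it by $r$ elements of $P$. Each of these can be written as the sum of a pair from $R\cap T$ that avoids all terms chosen before it. This gives
$$y=\rho+iw,\qquad i\in\mathbb Z,$$
where $\rho$ is the sum of at most $c=q+2r$ distinct terms of $R'$.

At least $\nu$ core pairs lie in $R\cap T$ and avoid these terms, where $\nu\gg k$ does not depend on $y$. If the height of $y$ lies in $[cN,\nu W]$, then $0\le i\le\nu$. Thus every element of $\Gamma_1$ with height in $[cN,\nu W]$ is a subset sum of $R'$.

**Absorption.** Suppose that every element of $\Gamma_1$ with height in $[u,v]$ is a subset sum of some subsequence, where $v-u\ge N$. After we add a new term $a$ of $T$, the same holds for $[u,v+t(a)]$.

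Since $\nu W\gg kN$, we can add all terms of $T\setminus R'$ in this way. By (2), the upper end of the resulting interval is at least $t(T)/2$. Passing to complementary subsequences, we find that every element of $\Gamma_1$ with height in $[cN,\,t(T)-cN]$ is a subset sum of $T$.

Finally, write $\Gamma_1=K_1\oplus\mathbb Zg_1$, where $K_1\le K$ and $g_1$ has the least positive height $d$ occurring in $\Gamma_1$. Note that $d\le N$. Replace $K$ by $K_1$, replace $g$ by the image of $g_1$ in $G$, divide all heights by $d$, and put $D=\lceil cN/d\rceil$. ∎

**Lemma 3.2.** *If a nonempty admissible sequence $T$ is $D$-full, then the cosets $K+jg$ with $D\le j\le t(T)-D$ are distinct. In particular, $|\Sigma(T)|\ge h(t(T)+1-2D)$.*

*Proof.* If two of these cosets coincide, their union over all such $j$ is the whole group $K+\langle g\rangle$. This group contains $T$, so it is nontrivial and equals $\Sigma(T)$. That contradicts aperiodicity. ∎

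**Lemma 3.3.** *In Lemma 3.1 one can take $T=S$.*

*Proof.* Keep $K,g,D$ fixed. Enlarge $T$ as far as possible while keeping it $D$-full, where new terms may change sign and may receive any valid height. Put
$$\ell=t(T)+1-2D,\qquad I=K+[D,\ t(T)-D]g.$$
Let $k'$ be the number of terms of $T$ with positive height, so that $k-k'\le2\eta k+O(\sqrt k)$. As at most $hM$ terms share a height,
$$h\,t(T)\ge\sum_{i\le k'}h\lceil i/(hM)\rceil\ge\sum_{i\le k'}\lceil i/M\rceil\ge F-1-2L(k-k').$$
Since $hD=O(L)$ and $F\ge kL/2$, Lemma 3.2 gives
$$|I|=h\ell\ge(1-8\eta-o(1))F.$$

Suppose that a term $a$ lies outside $T$. If $I$ meets $I+a$, then after a sign change $a\in K+jg$ with $0\le j<\ell$. Giving $a$ the height $j$ yields a larger $D$-full subsequence, which is impossible. So $I$ and $I+a$ are disjoint subsets of $\Sigma(S)$, and
$$|\Sigma(S)|\ge(2-16\eta-o(1))F>(2-\epsilon)F.$$
This contradicts the hypothesis. ∎

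We now have $\Sigma(S)\subset K+[0,t(S)]g$. With Lemma 3.2, this gives
$$h(t(S)+1-2D)\le|\Sigma(S)|\le h(t(S)+1).$$
Since $D\geq 1$ and $hD=O(L)$, Theorem 1.8 follows on restoring the signs. ∎

## 4. Proof of Theorem 1.6

If $M>k$, we may replace $M$ by $k$. Assume that $|\Sigma(S)|\le F$, as otherwise there is nothing to prove. We apply Section 3 with $\epsilon=1$, so all implied constants are absolute.

After sign changes we obtain $K$, $g$ and a height function on $S$, with $h=|K|=O(L)$. Let $D$ now be the least nonnegative integer for which $S$ is $D$-full. Then $D=O(L/h)$. Passing to complementary subsequences shows that
$$K+jg\subset\Sigma(S)\quad\Longrightarrow\quad K+(t(S)-j)g\subset\Sigma(S).\tag{3}$$

Let $s=O(\sqrt k)$ be the number of terms of height zero, and let $b_1\le\dots\le b_{k-s}$ be the other heights. Then $b_i\ge\lceil i/(hM)\rceil$. Define
$$\Delta=\sum_{i\le k-s}\big(b_i-\lceil i/(hM)\rceil\big),\qquad
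\Theta=h\sum_{i\le k-s}\lceil i/(hM)\rceil-\sum_{i\le k}\lceil i/M\rceil .$$
The quantity $\Delta\ge0$ measures how far the heights are from being minimal, and $\Theta$ measures the cost of the subgroup $K$. Lemma 3.2 gives
$$0\ge|\Sigma(S)|-F\ge\Theta+h\Delta+(h-1)-2hD.\tag{4}$$

**Lemma 4.1.** *If $h=1$, then $\Theta=0$. If $h\ge2$ and $M\ge2$, or if $h\ge2000$, then $\Theta\gg kh$. In the remaining cases $\Theta\ge-O(1)$.*

*Proof.* If $h=1$, then $s=0$ and $\Theta=0$. Let $h\ge2$. As $i$ increases, the difference $h\lceil i/(hM)\rceil-\lceil i/M\rceil$ runs periodically through the values $h-1,h-2,\dots,0$, each repeated $M$ times. Its average over any initial segment is therefore at least $(h-1)/2$. Consequently
$$\Theta\ge(k-s)\frac{h-1}2-s(L+1)\ge k\Big(\frac{h-1}2-\frac sM\Big)-sh .$$

By Lemma 2.2, the bracket is at least $(h-1)/2-8\sqrt h$. If $M\ge2$, it is also at least $1/2$, because $s\le h-2$. So the bracket is $\gg h$ when $M\ge2$ or $h\ge2000$. Since $s=O(\sqrt k)$, we get $\Theta\gg kh$ in these cases.

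Suppose that $M=1$ and $h<2000$. No term has order two, since such a term would be a period of $\Sigma(S)$. Hence $s\le(h-1)/2$ and the bracket is nonnegative, while $sh=O(1)$. ∎

By (4) and Lemma 4.1, $\Delta=O(L/h)$. We use this to show that almost all low positions are occupied.

Put $m=\lfloor L/(4h)\rfloor$, and let $mhM-u$ be the number of terms with height in $[1,m]$. Then $u\ge0$, and at most $u$ elements of $K\times[1,m]$ fail to be lifts.

For $i>mhM-u$ we have $b_i\ge\lceil(i+u)/(hM)\rceil$. Summing over these $i$ and telescoping, we obtain
$$\Delta\ge u\Big(\frac{k-s}{hM}-m\Big)\ge\frac{uL}{2h}.\tag{5}$$
Thus $u=O(1)$.

**Lemma 4.2.** $D=O(1)$.

*Proof.* Since $D=O(m+1)$, we may assume that $m$ exceeds any given constant. We show that every $y\in K\times\mathbb Z$ with height $j\in[2u+3,D]$ is a sum of lifts of distinct terms. By (3), this implies $D\le2u+3$.

**Case 1: $j\le m$.** The pairs $\{(0,i),\,y-(0,i)\}$ with $1\le i<j/2$ are disjoint subsets of $K\times[1,m]$. There are at least $u+1$ of them, so one consists of two lifts.

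**Case 2: $j>m$.** Subtract from $y$ the lifts of distinct terms with heights in $[m/3,m/2]$, until the height of the remainder lies in $(m/2,m]$. This takes at most $3D/m=O(1)$ terms, and at least $m/6-1-u$ are available.

As in Case 1, the remainder is the common sum of at least $m/4-1$ disjoint pairs in $K\times[1,m]$. Only $O(1)$ of these pairs contain an element that is not a lift, or the lift of a term already used. Any other pair completes the representation. ∎

Now (4) gives $\Theta\le O(h)$, which rules out $\Theta\gg kh$.

If $M=1$, Lemma 4.1 shows that $h<2000$. Then (4) gives $|\Sigma(S)|\ge F-O(1)$, as claimed.

If $M\ge2$, Lemma 4.1 shows that $h=1$. So $s=\Theta=0$ and $\Delta\le2D=O(1)$. There are two possibilities.

- If $M\ge D+\Delta$, then at least $M-\Delta\ge D$ of $b_1,\dots,b_M$ equal $1$.
- If $M<D+\Delta$, then $L\gg k$. So (5) forces $u=0$, and every integer in $[1,m]$ occurs as a height. Also $m\ge D$.

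In both cases $[0,D]g\subset\Sigma(S)$. By (3) and the minimality of $D$, we have $D=0$. Inequality (4) becomes
$$0\ge|\Sigma(S)|-F\ge\Delta\ge0.$$
Hence $|\Sigma(S)|=F$ and $b_i=\lceil i/M\rceil$ for all $i$.

Conversely, a sequence with terms $\pm\lceil i/M\rceil g$ has at most $F$ subset sums. If it is $M$-admissible, it therefore has exactly $F$. ∎

## 5. Proofs of Theorems 1.5 and 1.9

*Proof of Theorem 1.5.* Let $S$ be the sequence of images in $G/H$ of the elements of $A\setminus H$. Its terms are nonzero, and each set $\{x,-x\}$ contains at most $2|H|$ of them. Moreover $\Sigma(S)=\Sigma(A)/H$, which is aperiodic. Thus $S$ is $2|H|$-admissible and $|\Sigma(A)|=|H|\,|\Sigma(S)|$. The bound and the description of equality follow from Theorem 1.6. ∎

*Proof of Theorem 1.9.* Let $H$ be the stabilizer of $\Sigma(A)$, and suppose that $k=|A\setminus H|\ge\lfloor\sqrt{4n-7}\rfloor$. Then $(k+1)^2>4n-7$. Squares are $0$ or $1$ modulo $4$, so $(k+1)^2\ge4n-4$. For large $n$, Theorem 1.5 gives
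$$|\Sigma(A)|\ge|H|F(k,2|H|)\ge F(k,2)=\lfloor(k+1)^2/4\rfloor+1\ge n.$$
This contradicts incompleteness.

For sharpness, take the first $\lfloor\sqrt{4n-7}\rfloor-1$ elements of $1,-1,2,-2,\dots$ in $\mathbb Z_n$. Their subset sums form an interval of at most $n-1$ residues, and such an interval is aperiodic. ∎
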